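\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{propos}{Proposition}
\numberwithin{propos}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}

\makeatletter
\renewcommand\@seccntformat[1]{\csname the#1\endcsname.\quad}
\makeatother

\DeclareMathOperator{\charac}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Characters of Feigin-Stoyanovsky subspaces and affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feigin, Jimbo, Loktev, Miwa and Mukhin found a formula for the character of the Feigin-Stoyanovsky subspace of an integrable irreducible $\widehat{\mathfrak{sl}_n}(\mathbb C)$-module, and Makhlin rederived it from Brion's theorem. This note contains a short elementary proof. The summands are indexed by the affine permutations satisfying $n-1$ inequalities. Multiplication by one simple reflection preserves this set and supplies all the cancellation that is needed. Regular and singular highest weights are treated together.
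\end{abstract}

\section{Introduction}

We first set up the objects that enter the formula, keeping close to the notation of~\cite{makh}.

Let $n\ge 2$. The affine Lie algebra $\widehat{\mathfrak{sl}_n}(\mathbb C)$ has simple roots $\alpha_0,\ldots,\alpha_{n-1}$, imaginary root $\delta=\alpha_0+\ldots+\alpha_{n-1}$ and Weyl group $W$. Let $\lambda$ be a dominant integral weight with coordinates $a_0,\ldots,a_{n-1}$ with respect to the fundamental weights. Put $a_n=a_0$ and $k=a_1+\ldots+a_n$.

For $1\le r\le n-1$ choose a root vector $f_r\in\mathfrak{sl}_n(\mathbb C)$ of weight $-(\alpha_1+\ldots+\alpha_r)$. The elements $f_r\otimes t^{-m}$ with $m\ge0$ span an abelian subalgebra $P$. We give $f_r\otimes t^{-m}$ the number $m(n-1)+r$ and denote its weight by
$$\gamma_{m(n-1)+r}=-(\alpha_1+\ldots+\alpha_r)-m\delta.$$
Write $z_i=\exp\gamma_i$ and $q=\exp(-\delta)$, so that $z_{i+n-1}=qz_i$.

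A monomial in $\mathcal U(P)$ is recorded by its exponents, a finitely supported sequence $x=(x_i)_{i\ge1}$ of nonnegative integers. Let $\Pi_\lambda$ be the set of those $x$ for which
\begin{enumerate}[label=\Alph*.]
\item $x_1+\ldots+x_i\le a_1+\ldots+a_i$ when $1\le i\le n-1$,
\item $x_{i-n+1}+\ldots+x_i\le k$ when $i\ge n$.
\end{enumerate}
The corresponding monomials span a space $S$ with
$$\charac S=\sum_{x\in\Pi_\lambda}z_1^{x_1}z_2^{x_2}\cdots.$$
Applied to the highest weight vector $v_0$ of the irreducible module $L(\lambda)$, these monomials give a basis of the Feigin-Stoyanovsky subspace $V=\mathcal U(P)v_0$ (Primc~\cite{primc}, see also~\cite{add}). Thus $\charac V=\exp\lambda\,\charac S$. As in~\cite{makh}, the theorem to be proved concerns $\charac S$, and the basis property serves only to interpret it.

A finitely supported sequence $y=(y_i)_{i\ge1}$ of zeros and ones is {\it good} if $y_{i+n-1}\le y_i$ for all $i$. Let $\Theta$ be the set of good sequences. The {\it length} of $y$ is the index of its last 1, or zero if $y=0$. We write $y'=(y_2,y_3,\ldots)$ and
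$$w_y=\ldots s_{\gamma_2}^{y_2}s_{\gamma_1}^{y_1}\in W,$$
where $s_\gamma$ is the reflection in $\gamma$.

Let $\xi$ be the automorphism of the root lattice with $\xi\gamma_i=\gamma_{i+1}$. Let $\eps_1$ be a weight whose only nonzero coordinates are $a_1=-1$ and $a_2=1$. Following~\cite[\S2.3]{add}, define
\begin{equation}\label{rec}
F_0=\frac1{\prod_{i\ge1}(1-z_i)},\qquad F_y=\frac{\xi F_{y'}}{1-\exp\beta_y},
\end{equation}
where
$$\beta_y=\begin{cases}w_y\gamma_1&\text{if }y_1=0,\\ w_y\eps_1-\eps_1&\text{if }y_1=1.\end{cases}$$
All fractions are expanded as power series in the $\exp(-\alpha_i)$.

\begin{theorem}\label{char}
For every dominant integral weight $\lambda$,
$$\charac S=\exp(-\lambda)\sum_{y\in\Theta}\exp(w_y\lambda)F_y.$$
\end{theorem}

This is Theorem~1.2 of~\cite{makh}, with two misprints in the arXiv text corrected. One is the sign of $\alpha_1+\ldots+\alpha_r$ in the definition of $\gamma_i$. The other is that the recursion is printed with $w_y\gamma_1$ in place of $\beta_y$ for all $y$. These agree unless $y_1=y_n=1$. Section~\ref{misprint} shows that the correction is necessary, and that $\beta_y$ is what the argument of~\cite{makh} produces.

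The first proof of the theorem is in~\cite{bos}, with the translation into the language of roots in~\cite{add}. A recurrence for $\charac S$ is iterated to give a sum over all binary sequences. The terms that are not good are then matched in cancelling pairs by means of paths in an auxiliary graph. The proof in~\cite{makh} extends Brion's theorem to an infinite-dimensional polytope, shows by a nested induction that its non-simple vertices contribute zero, and treats singular $\lambda$ by a further argument. That method was carried over to Hall-Littlewood functions in~\cite{fm}.

In the proof below, sequences that are not good never occur. We describe the set of all $w_y$ by inequalities and write $F_y$ as an explicit product. A recurrence for the right-hand side then holds summand by summand, and its boundary term vanishes under the pairing $w\leftrightarrow ws_{\alpha_1}$.

Several ingredients come from earlier work. Our recurrence is the first difference of the one in~\cite[\S2.3]{bos}, where uniqueness of the solution is also proved; related recurrences appear in~\cite{jer}. For $n=2$ it is the Rogers-Selberg recurrence, and we follow the plan of its classical solution~\cite[Chapter~7]{andrews}. Our product for $F_y$ was suggested by the infinite products in~\cite[\S2.4]{add}, which are used there, once the theorem is known, to compare it with the Weyl-Kac formula. What we add is the description of the index set in Section~\ref{set} and the use of its symmetry to prove the theorem.

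\section{Affine permutations}

We use the standard $\widehat{\mathfrak{gl}_n}$ coordinates. Let $X$ be the lattice with basis $\eps_0,\ldots,\eps_{n-1},\delta,\Lambda_0$. For all $j\in\Z$ define $\eps_j$, $\Lambda_j$ and $\alpha_j$ by
$$\eps_{j+n}=\eps_j-\delta,\qquad \Lambda_{j+1}=\Lambda_j+\eps_j,\qquad \alpha_j=\eps_{j-1}-\eps_j.$$
The coordinates are the linear functions $a_i$ on $X$ such that $a_i(\delta)=0$, while $a_i(\Lambda_j)$ is 1 if $i\equiv j\pmod n$ and 0 otherwise. In particular, $\eps_1=\Lambda_2-\Lambda_1$ has the coordinates required above. The simple reflections act by $s_i\mu=\mu-a_i(\mu)\alpha_i$. For a given $w\in W$, the element $w\lambda-\lambda$ of the root lattice depends only on the coordinates of $\lambda$, so we may take $\lambda\in X$.

The group $W$ permutes the $\eps_j$, and we write $w\eps_j=\eps_{w(j)}$. This identifies $W$ with the group of bijections $w:\Z\to\Z$ such that
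\begin{equation}\label{aff}
w(j+n)=w(j)+n,\qquad \sum_{j=0}^{n-1}(w(j)-j)=0
\end{equation}
(see~\cite[\S8.3]{bb}). The reflection $s=s_1=s_{\gamma_1}$ exchanges $mn$ and $mn+1$ for every $m$.

Let $\pi$ be the automorphism of $X$ that fixes $\delta$ and sends $\eps_j$ to $\eps_{j+1}$ and $\Lambda_j$ to $\Lambda_{j+1}$. Then $\pi s_i\pi^{-1}=s_{i+1}$ and $a_i(\pi^{-1}\mu)=a_{i+1}(\mu)$. Put $J=\Z\setminus n\Z$. As a permutation of $\Z$, the product $s\pi$ fixes the multiples of $n$ and moves each element of $J$ to the next element of $J$. Since $\gamma_{m(n-1)+r}=\eps_{mn+r}-\eps_0$, it sends $\gamma_i$ to $\gamma_{i+1}$. From now on we therefore set $\xi=s\pi$.

Define a bijection of $W$ onto itself by
$$w^+=\xi w\pi^{-1}=\xi w\xi^{-1}s.$$
Since $\xi s_{\gamma_i}\xi^{-1}=s_{\gamma_{i+1}}$, we have
\begin{equation}\label{wrec}
w_y=(w_{y'})^+s^{1-y_1}.
\end{equation}

Our series will lie in the ring
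$$R=\Z[[z_1,\ z_2/z_1,\ \ldots,\ z_n/z_{n-1}]].$$
Its variables are $\exp(-\alpha_1),\ldots,\exp(-\alpha_{n-1})$ and $\exp(-\alpha_0-\alpha_1)$, so an identity in $R$ is an identity of characters. The shift $\xi$ sends $z_1$ to $z_2$ and permutes the other variables cyclically. Hence it acts continuously on $R$. In intermediate formulas we allow the variables to be inverted.

Each $z_N$ is a monomial of degree $N$ in $R$ and is divisible by $z_1$. If $l>j$ and $l\in J$, then $\exp(\eps_l-\eps_j)$ has the form $z_i$ or $z_i/z_{i'}$ with $i>i'$, so it is a nonconstant monomial in $R$.

\section{The set $G$}\label{set}

Define
$$G=\{w\in W\mid w^{-1}(j)\le j\text{ for all }j\in J\}.$$
These are the inequalities that define juggling patterns (cf.~\cite{kls}), with one residue class exempted. It is enough to impose them for one $j$ in each nonzero residue class. For $w\in G$, formula~(\ref{aff}) gives
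\begin{equation}\label{height}
w^{-1}(0)=\sum_{j=1}^{n-1}\left(j-w^{-1}(j)\right)\ge0.
\end{equation}

\begin{propos}\label{moves}
~

(a) If $w\in G$, then $ws\in G$.

(b) The map $w\mapsto w^+$ is a bijection from $G$ onto $\{u\in G\mid u(1)\ne1\}$.
\end{propos}
\begin{proof}
~

(a) We have $(ws)^{-1}=sw^{-1}$, and $s$ preserves the half-line $(-\infty,j]$ for every $j\in J$.

(b) For $w\in W$ and $u=w^+$ we have
\begin{equation}\label{shift}
u^{-1}(\xi(j))=w^{-1}(j)+1\qquad(j\in\Z).
\end{equation}
For $1\le j\le n-2$ this turns the condition $w^{-1}(j)\le j$ into $u^{-1}(j+1)\le j+1$. As $\xi(-1)=1$, it turns the remaining condition $w^{-1}(-1)\le-1$ into the strict inequality $u^{-1}(1)<1$.
\end{proof}

\begin{propos}\label{bij}
The map $y\mapsto w_y$ is a bijection from $\Theta$ onto $G$.
\end{propos}
\begin{proof}
We construct the inverse. For $u\in G$ put $\eta(u)=0$ if $u(1)=1$ and $\eta(u)=1$ otherwise. The element $us^{1-\eta(u)}$ does not fix 1. By Proposition~\ref{moves} there is a unique $u'\in G$ with
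\begin{equation}\label{urec}
u=(u')^+s^{1-\eta(u)}.
\end{equation}
Let $c(u)=(\eta(u),\eta(u'),\eta(u''),\ldots)$.

For $1\le r\le n-2$ the reflection $s$ fixes $r+1$, so by~(\ref{shift}) the element $u$ fixes $r+1$ iff $u'$ fixes $r$. Consequently, for $1\le r\le n-1$ we have $c(u)_r=0$ iff $u(r)=r$. Formula~(\ref{shift}) also shows that $w^+(0)=1$ iff $w$ fixes $-1$, or equivalently $n-1$. Thus for $w\in G$
\begin{equation}\label{zero}
w^+s\text{ fixes }1\iff c(w)_{n-1}=0.
\end{equation}

Taking $w=u'$, we see that $c(u)_1=0$ implies $c(u)_n=0$. The same applies to $u',u'',\ldots$, so $c(u)_{i+n-1}\le c(u)_i$ for all $i$. Next, let $h=(u')^{-1}(0)$. If $\eta(u)=1$, then $u^{-1}(0)=h+1$. If $\eta(u)=0$, then $u=\xi u'\xi^{-1}$ and $u^{-1}(0)=\xi(h)\ge h$. By~(\ref{height}), the sequence $c(u)$ therefore has at most $u^{-1}(0)$ ones. Hence $c(u)\in\Theta$.

If $c(u)=0$, then $u$ fixes $1,\ldots,n-1$, and so $u=1$. Comparing~(\ref{wrec}) with~(\ref{urec}), we obtain $w_{c(u)}=u$ by induction on the length of $c(u)$.

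Conversely, we show by induction on the length of $y\in\Theta$ that $w_y\in G$ and $c(w_y)=y$. For $y=0$ this follows from $1=1^+s$. For $y\ne0$, formula~(\ref{wrec}) and Proposition~\ref{moves} give $w_y\in G$. Moreover, $\eta(w_y)=y_1$. For $y_1=1$ this is Proposition~\ref{moves}(b), and for $y_1=0$ it follows from~(\ref{zero}), since $y'_{n-1}=y_n=0$. Thus $(w_y)'=w_{y'}$ and $c(w_y)=y$.
\end{proof}

\section{Computation of the characters $F_y$}

For $w\in G$ and $j\in J$ consider the following products over $l$:
\begin{align*}
D_j(w)&=\prod_{\substack{l\in\Z\\ w^{-1}(j)<w^{-1}(l)\le j}}\left(1-\exp(\eps_l-\eps_j)\right),\\
D_0(w)&=\prod_{\substack{l\in J\\ w^{-1}(0)<w^{-1}(l)}}\left(1-\exp(\eps_l-\eps_0)\right).
\end{align*}
The first is finite and depends only on $j$ modulo $n$. Put
$$D(w)=D_0(w)D_1(w)\cdots D_{n-1}(w).$$

In every factor the larger of the two indices lies in $J$. Indeed, in $D_0(w)$ we have $l\ge w^{-1}(l)>0$ by~(\ref{height}), so $D_0(w)$ is a subproduct of $\prod_{i\ge1}(1-z_i)$. If a multiple $l$ of $n$ occurs in $D_j(w)$, then $l\le w^{-1}(l)\le j$, again by~(\ref{height}). Each factor is therefore $1-p$ or $1-p^{-1}$ for a nonconstant monomial $p\in R$. Its reciprocal, $1/(1-p)$ or $-p/(1-p)$, lies in $R$, and so does $1/D(w)$.

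Each of the two operations in Proposition~\ref{moves} affects a single factor, apart from the overall shift by $\xi$.

\begin{propos}\label{prod}
Let $w\in G$.

(a) $D(ws)$ is obtained from $D(w)$ by replacing a factor $1-\exp(w\gamma_1)$ with $1-\exp(-w\gamma_1)$. In particular, $D(ws)=-\exp(-w\gamma_1)D(w)$.

(b) $D(w^+)=\left(1-\exp(w^+\eps_1-\eps_1)\right)\xi D(w)$.
\end{propos}
\begin{proof}
~

(a) The factors of $D(w)$ correspond to the pairs $(j,l)$, taken up to adding multiples of $(n,n)$, that satisfy two conditions:
\begin{enumerate}[label=(\roman*)]
\item $w^{-1}(j)<w^{-1}(l)$;
\item $w^{-1}(l)\le j$ if $j\in J$, and $l\in J$ if $j\notin J$.
\end{enumerate}
Replace $w^{-1}$ with $sw^{-1}$. Condition (ii) is unaffected, because $s$ preserves $(-\infty,j]$ for $j\in J$. Condition (i) changes only for the pair $(w(0),w(1))$, where it becomes false, and the pair $(w(1),w(0))$, where it becomes true.

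Both of these pairs satisfy (ii). If $j\in J$, then $w^{-1}(j)\le j$, whence $w^{-1}(l)=sw^{-1}(j)\le j$. If $j\notin J$, then $l\in J$, since $l\not\equiv j\pmod n$. It remains to note that $\eps_{w(1)}-\eps_{w(0)}=w\gamma_1$.

(b) Put $u=w^+$. Formula~(\ref{shift}) gives $\xi D_0(w)=D_0(u)$, and $\xi D_j(w)=D_{j+1}(u)$ for $1\le j\le n-2$. It also gives
$$\xi D_{-1}(w)=\prod_{u^{-1}(1)<u^{-1}(l)\le0}\left(1-\exp(\eps_l-\eps_1)\right),$$
which is $D_1(u)$ without the factor for $l=u(1)$.
\end{proof}

\begin{propos}\label{closed}
For every $y\in\Theta$ one has $F_y=1/D(w_y)$. If $y$ has length $N\ge1$, then $F_y\in z_NR$.
\end{propos}
\begin{proof}
We have $D(1)=\prod_{i\ge1}(1-z_i)$, so for the first claim it is enough to check that
$$D(w_y)=(1-\exp\beta_y)\,\xi D(w_{y'}).$$
For $y_1=1$ this is Proposition~\ref{prod}(b). For $y_1=0$ we have $(w_{y'})^+=w_ys$ and $w_y\eps_1=\eps_1$. Proposition~\ref{prod}(b) then reads $D(w_ys)=(1-\exp(-w_y\gamma_1))\,\xi D(w_{y'})$, and part (a) reverses the sign in the exponent.

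In particular, $1-\exp\beta_y$ is one of the factors of $D(w_y)$, so its reciprocal lies in $R$. The second claim now follows from~(\ref{rec}) by induction on $N$, starting from $F_{(1,0,0,\ldots)}=1/D(s)=-z_1F_0$.
\end{proof}

\section{The recurrence}

For $w\in G$ and any $\lambda\in X$ put
$$T_w(\lambda)=\frac{\exp(w\lambda-\lambda)}{D(w)}.$$
By Propositions~\ref{bij} and~\ref{closed}, the right-hand side of Theorem~\ref{char} is
$$\Phi(\lambda)=\sum_{w\in G}T_w(\lambda).$$

\begin{propos}\label{terms}
Let $\lambda\in X$, $a_1=a_1(\lambda)$ and $u,w\in G$.

(a) One has
$$T_u(\lambda)-T_u(\lambda+\eps_1)=
\begin{cases}0&\text{if }u(1)=1,\\ z_1^{a_1}\,\xi T_w(\pi^{-1}\lambda)&\text{if }u=w^+.\end{cases}$$

(b) If $a_1=-1$, then $T_{ws}(\lambda)=-T_w(\lambda)$.

(c) If $\lambda$ is dominant, then all $T_w(\lambda)$ lie in $R$, and their sum converges to an element of $1+z_1R$.
\end{propos}
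\begin{proof}
~

(a) The left-hand side equals $(1-\exp(u\eps_1-\eps_1))T_u(\lambda)$, which is zero if $u(1)=1$. For $u=w^+$ use Proposition~\ref{prod}(b) and the identity
\begin{equation}\label{weight}
w^+\lambda-\lambda=\xi(w\pi^{-1}\lambda-\pi^{-1}\lambda)+a_1\gamma_1,
\end{equation}
which holds because $\xi\pi^{-1}\lambda=s\lambda=\lambda+a_1\gamma_1$.

(b) Here $ws\lambda=w\lambda-w\gamma_1$, so the claim follows from Proposition~\ref{prod}(a).

(c) We show that $\exp(w_y\lambda-\lambda)\in R$ for all dominant $\lambda$, by induction on the length of $y$. The case $y=0$ is trivial, and for $y_1=1$ the step is~(\ref{weight}). If $y_1=0$, then $w_y$ fixes $\eps_1$, so we may replace $\lambda$ with the dominant weight $\mu=\lambda+a_1\eps_1$. As $s\mu=\mu$, we have $w_y\mu=(w_{y'})^+\mu$, and~(\ref{weight}) applies again.

By Proposition~\ref{closed}, each of the finitely many sequences of length $N\ge1$ thus contributes an element of $z_NR$. The zero sequence contributes $F_0\in1+z_1R$.
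\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Write $\chi(\lambda)$ for $\charac S$. We claim that both $E=\chi$ and $E=\Phi$ satisfy, for all dominant $\lambda$,
\begin{equation}\label{main}
E(\lambda)=E(\lambda+\eps_1)+z_1^{a_1}\,\xi E(\pi^{-1}\lambda),
\end{equation}
where the term $E(\lambda+\eps_1)$ is omitted if $a_1=0$.

For $\chi$, split $\Pi_\lambda$ according to whether $x_1<a_1$ or $x_1=a_1$. The first part is $\Pi_{\lambda+\eps_1}$ if $a_1>0$ and is empty if $a_1=0$. Deleting $x_1$ identifies the second part with $\Pi_{\pi^{-1}\lambda}$.

For $\Phi$, sum Proposition~\ref{terms}(a) over $u\in G$ and use Proposition~\ref{moves}(b). If $a_1=0$, the series $\sum_uT_u(\lambda+\eps_1)$ still converges in $R$, being the termwise difference of two convergent series. Its terms for $u$ and $us$ cancel by Propositions~\ref{moves}(a) and~\ref{terms}(b), so its sum is zero.

The difference $E=\chi-\Phi$ thus satisfies~(\ref{main}), and all its values lie in $z_1R$. Suppose that they all lie in $z_NR$. Then the last term of~(\ref{main}) always lies in $z_{N+1}R$, and induction on $a_1$ gives $E(\lambda)\in z_{N+1}R$ for all dominant $\lambda$. Since $\bigcap_Nz_NR=0$, we conclude that $\chi=\Phi$.
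\end{proof}

\section{Sequences with $y_1=y_n=1$}\label{misprint}

This section compares~(\ref{rec}) with the recursion printed in~\cite{makh} and is not used in the proof.

If $y_1=1$ and $y_n=0$, then $w_y(0)=1$ by~(\ref{zero}), and so $\beta_y=w_y\eps_1-w_y\eps_0=w_y\gamma_1$. Hence $\beta_y$ can differ from $w_y\gamma_1$ only when $y_1=y_n=1$.

To see that the difference matters, take $n=2$ and $\lambda=0$, so that $\charac S=1$. A good sequence consists of $m$ ones followed by zeros, and $w_y\gamma_1$ is $\gamma_{m+1}$ for even $m$ and $-\gamma_m$ for odd $m$. Put these roots in place of $\beta_y$ and expand in $z_1$ and $q$. The coefficients of $z_1$ in the summands with $m=0,1,2$ are $1/(1-q)$, $-1$ and $-q$, and all later summands are divisible by $z_1^2$. The total is $q^2/(1-q)$ instead of zero. In~(\ref{rec}) the denominator for $m=2$ is $1-q$, so the third coefficient is $-q/(1-q)$ and the total vanishes.

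In~\cite[\S4]{makh} the denominator comes from the first edge at a vertex of weight $w_y\lambda-\lambda$ of the polytope given by conditions A and B. When $y_1=1$, a step along this edge lowers $x_1$ from $a_1$ to $a_1-1$ and keeps the other equations of the vertex. This amounts to replacing $\lambda$ with $\lambda+\eps_1$, so the edge has weight $w_y\eps_1-\eps_1=\beta_y$. Theorem~\ref{char} is therefore the identity given by the sum over vertices in~\cite{makh}, as well as the one stated in~\cite{add}.

\end{document}
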